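\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage{enumerate}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{ques}[thm]{Question}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{example}[thm]{Example}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\def\ep{\varepsilon}
\def\en{\mathbb N}
\def\E{\mathbb E}
\def\F{\mathcal F}
\def\K{\mathcal K}
\def\T{\mathcal T}
\def\sign{\operatorname{sign}}
\def\osc{\operatorname{osc}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\ip}[2]{\left\langle#1,#2\right\rangle}
\newcommand{\setsep}{;\,}
\newcommand{\step}[1]{\smallskip\noindent{\tt Step #1:}}

\title{Embeddings into complemented Schur subspaces of $L_1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

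\begin{abstract}
We determine which Banach spaces embed into a complemented subspace of $L_1$ with the Schur property. They are exactly the spaces which embed into $L_1$ and admit an equivalent norm with the $1$-Schur property. The main tool is a factorization theorem: every Dunford--Pettis operator defined on $L_1$ factors, with an arbitrarily small increase of the norm, through a subspace of $L_1$ whose unit ball is relatively compact in measure. We deduce that each subspace with such a ball, for instance the Bourgain--Rosenthal space, embeds almost isometrically into a complemented one. Finally, we show that the constant $1$ in the characterization cannot be replaced by any larger number. In particular, the strong Schur property is not sufficient.
\end{abstract}

\maketitle

\section{Introduction}

Subspaces of $L_1$ with the Schur property have mostly been studied by comparing them with subspaces of $\ell_1$. Johnson and Odell \cite{JO} proved that a subspace of $L_1$ with the strong Schur property and an unconditional finite-dimensional decomposition embeds into $\ell_1$. Almost isometric embeddings were investigated by Godefroy, Kalton and Li \cite{GKL}. On the other hand, Bourgain and Rosenthal \cite{BR} found a subspace of $L_1$ which fails the Radon--Nikod\'ym property, although its unit ball is relatively compact in measure. Kadets and Werner \cite{KW} showed that such a space may even have the Daugavet property.

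Complemented subspaces were long expected to behave better. By Lewis and Stegall \cite{LS}, an infinite-dimensional complemented subspace of $L_1$ with the Radon--Nikod\'ym property is isomorphic to $\ell_1$. Whether the Schur property has the same effect was a part of the classical problem on complemented subspaces of $L_1$. Bourgain \cite{B} constructed an $\mathcal L_1$-space with the Schur property and without the Radon--Nikod\'ym property, and Acuaviva \cite{A} recently obtained a complemented subspace of $L_1$ of this kind.

This leaves the following problem without its expected answer, which was `the subspaces of $\ell_1$'.
\begin{quote}
\emph{Which Banach spaces embed into a complemented subspace of $L_1$ with the Schur property?}
\end{quote}
It is a counterpart of the problem solved by Bourgain and Pisier \cite{BP}, who embedded every separable Schur space into an $\mathcal L_\infty$-space with the Schur property. We know of no printed source asking it in this generality; the works quoted above provide particular examples and sufficient conditions.

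We give a complete answer: \emph{these are the spaces which embed into $L_1$ and have an equivalent norm with the $1$-Schur property.} The latter property is the sharpest of the quantitative versions of the Schur property introduced by Kalenda and Spurn\'y \cite{KS}. Let us describe the content of the individual sections.

Section~\ref{sec:prel} recalls the quantitative Schur property and relates it to compactness in measure. It also contains a dual description of Dunford--Pettis operators on $L_1$.

In Section~\ref{sec:semigroups} we assign to every compact Markov semigroup a complemented subspace of $L_1$ whose unit ball is relatively compact in measure.

Section~\ref{sec:DP} is the core of the paper. We show that every Dunford--Pettis operator from $L_1$ to an arbitrary Banach space is dominated by an operator with values in such a complemented subspace (Theorem~\ref{T:DP}).

The characterization is proved in Section~\ref{sec:main} (Theorem~\ref{T:main}). It implies that every complemented Schur subspace of $L_1$ can be renormed to be $1$-Schur. It also implies that the spaces from \cite{BR,KW} embed almost isometrically into complemented $1$-Schur subspaces of $L_1$.

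In Section~\ref{sec:example} we construct, for each $c>1$, a $c$-Schur subspace of $L_1$ which has no equivalent $1$-Schur norm. The last section contains comments on related work and two questions.

\section{Preliminaries}\label{sec:prel}

All Banach spaces are real and subspaces are closed. We take $L_1=L_1(\Delta,m)$, where $\Delta=\{0,1\}^\en$ and $m$ is the uniform product measure. By $\E_k$ we denote the conditional expectation with respect to the first $k$ coordinates. Any other atomless standard probability space is identified with $(\Delta,m)$ by a measure isomorphism. The norm of a function, if written without a subscript, is its $L_1$-norm.

For a bounded sequence $(x_n)$ let $\osc(x_n)=\inf_n\sup_{k,l\ge n}\norm{x_k-x_l}$. According to \cite{KS}, a Banach space $X$ has the \emph{$c$-Schur property} if
$$\osc(x_n)\le c\sup_{x^*\in B_{X^*}}\osc(x^*(x_n))$$
for all bounded sequences in $X$. We use two results of Kalenda. By \cite[Proposition 5.1]{K}, the $c$-Schur property is equivalent to the validity of
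\begin{equation}\label{eq:schur}
\limsup_n\norm{x_n}\le c\sup_{x^*\in B_{X^*}}\limsup_n x^*(x_n)
\end{equation}
for all bounded sequences in $X$. (The supremum is written in \cite{K} as the supremum of the norms of the weak$^*$ cluster points in $X^{**}$.) By \cite[Theorem 7.4]{K}, an $\ell_1$-sum of $c$-Schur spaces is $c$-Schur. The \emph{strong Schur property} amounts to \eqref{eq:schur} with some finite $c$, see \cite[Proposition 2.1]{Kalton}. All these properties pass to subspaces.

The first lemma is a version of a result of Rosenthal (see \cite{BR} and the survey \cite{W}).

\begin{lemma}\label{L:measure}
Let $X$ be a subspace of $L_1$ such that $B_X$ is relatively compact in measure. Then $X$ has the $1$-Schur property.
\end{lemma}

\begin{proof}
Let $(x_n)$ be bounded in $X$ and let $\ep>0$. We pass to a subsequence along which the norms tend to their upper limit and which converges almost everywhere to some $g\in L_1$. There are sets $A_n$ with $m(A_n)\to0$ and $\int_{\Delta\setminus A_n}\abs{x_n-g}\to0$. Passing to a further subsequence, we get
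$$\int_{\bigcup_k A_k}\abs g<\ep\quad\mbox{and}\quad\int_{\bigcup_{k>n}A_k}\abs{x_n}<\ep\mbox{ for each }n.$$
Let $\varphi=\sign x_n$ on $A_n\setminus\bigcup_{k>n}A_k$ for each $n$, and let $\varphi=\sign g$ elsewhere. Then
$$\int_{A_n}\varphi x_n\ge\int_{A_n}\abs{x_n}-2\ep,\qquad
\int_{\Delta\setminus A_n}\varphi x_n\ge\int_{\Delta\setminus A_n}\abs{x_n}-2\ep-o(1).$$
Adding these inequalities we obtain \eqref{eq:schur} with $c=1$.
\end{proof}

An operator is \emph{Dunford--Pettis} if it maps weakly null sequences to norm null ones. The following description is well known.

\begin{lemma}\label{L:DP}
\begin{enumerate}[$(a)$]
\item If $T:L_1\to Y$ is Dunford--Pettis, then $T^*(B_{Y^*})\subset L_\infty$ is relatively compact in the norm of $L_1$.
\item If $\K\subset B_{L_\infty}$ is relatively compact in $L_1$, then $f\mapsto(\ip\varphi f)_{\varphi\in\K}$ is a Dunford--Pettis operator from $L_1$ to $\ell_\infty(\K)$.
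\end{enumerate}
\end{lemma}

\begin{proof}
$(a)$: As $B_{L_\infty}$ is weakly compact in $L_1$, the restriction of $T$ to $L_\infty$ is a compact operator. Hence its adjoint is compact, and this adjoint is $T^*$ followed by the inclusions $L_\infty\subset L_1\subset L_\infty^*$.

$(b)$: Let $(f_n)$ be weakly null. It is uniformly integrable, so the functions $\varphi\mapsto\ip\varphi{f_n}$ are equicontinuous on $B_{L_\infty}$ for the $L_1$-metric. They tend to zero pointwise, hence uniformly on $\K$.
\end{proof}

\section{Complemented subspaces defined by semigroups}\label{sec:semigroups}

We call a subspace $X$ of $L_1$ \emph{admissible} if it is the range of a projection of norm at most $21$ and $B_X$ is relatively compact in measure. By Lemma~\ref{L:measure}, admissible spaces are $1$-Schur.

We identify $(\bigoplus_{i\ge0}L_1(\mu_i))_{\ell_1}$ with the $L_1$-space of the probability $\sum_i2^{-i-1}\mu_i$ on the disjoint union, multiplying the $i$-th coordinate by $2^{i+1}$. Finite sums are treated similarly. Convergence in measure then means convergence in measure of each coordinate. In particular, \emph{a finite or countable $\ell_1$-sum of admissible spaces is admissible}.

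Let $\mu$ be an atomless standard probability. By a \emph{compact Markov semigroup} we mean a strongly continuous semigroup $(P_t)_{t\ge0}$ of positive operators on $L_1(\mu)$ which preserve the constants and the integral, such that $P_t$ is compact on $L_2(\mu)$ for each $t>0$. Given such a semigroup, we set
$$[h]=\sup_{t>0}\frac{\norm{P_th-h}}t\in[0,\infty],\qquad
R_jh=4^j\int_0^\infty e^{-4^jt}P_th\,dt$$
for $h\in L_1(\mu)$ and $j\ge0$. The operators $R_j$ are commuting positive contractions and they converge strongly to the identity. Moreover,
\begin{equation}\label{eq:resolvent}
\norm{R_jh-h}\le4^{-j}[h]\quad\mbox{and}\quad[R_jh]\le2\cdot4^j\norm h.
\end{equation}
The first estimate follows by integration. The second one holds because the density $ae^{-as}$ on $(0,\infty)$ and its translate by $t$ have $L_1$-distance $2(1-e^{-at})\le2at$.

The next lemma uses truncation of excessive functions, a standard device of potential theory.

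\begin{lemma}\label{L:resolvent}
For each $j\ge0$ the set $R_j(B_{L_1(\mu)})$ is relatively compact in measure.
\end{lemma}

\begin{proof}
Write $a=4^j$. It is enough to deal with the functions $u=R_jh$, where $h\ge0$ and $\norm h\le1$. They satisfy $e^{-at}P_tu\le u$. Fix $M>0$ and let $v=\min\{u,M\}$. Since $P_tv\le\min\{P_tu,M\}$, we have $e^{-at}P_tv\le v$. Therefore
$$\norm{v-e^{-at}P_tv}=(1-e^{-at})\int v\,d\mu\le at.$$
For fixed $t>0$ the functions $P_tv$ lie in a compact subset of $L_2(\mu)$. As $t$ may be arbitrarily small, the functions $v$ form a totally bounded subset of $L_1(\mu)$. Finally, $\mu(u\ne v)\le1/M$ and $M$ is arbitrary.
\end{proof}

We now adapt the classical representation of Besov spaces as retracts of vector-valued sequence spaces (cf.\ \cite[Section 6.4]{BL}).

\begin{prop}\label{P:retract}
For each compact Markov semigroup there are an admissible space $X$ and a linear map $J:\{h\in L_1(\mu)\setsep[h]<\infty\}\to X$ such that
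$$\norm h\le\norm{Jh}\le\norm h+5[h].$$
\end{prop}

\begin{proof}
Put $R_{-1}=0$, and $D_j=R_j-R_{j-1}$, $C_j=R_j+R_{j-1}$ for $j\ge0$. Let $Y=(\bigoplus_{i\ge0}L_1(\mu))_{\ell_1}$. We define
$$Jh=(2^iD_ih)_{i\ge0}$$
on the space $Z$ of those $h\in L_1(\mu)$ for which this sequence belongs to $Y$. As $h=\sum_iD_ih$, we have $\norm h\le\norm{Jh}$. By \eqref{eq:resolvent},
\begin{equation}\label{eq:Di}
\norm{D_ih}\le5\cdot4^{-i}[h]\quad\mbox{for }i\ge1.
\end{equation}
So, if $[h]<\infty$, then $h\in Z$ and $\norm{Jh}\le\norm h+5[h]$.

Define a bounded operator $S:Y\to L_1(\mu)$ by $S((g_j))=\sum_j2^{-j}C_jg_j$. We have $\norm{D_iC_j}\le4$ for all $i,j$. For $i>j$, estimates \eqref{eq:resolvent} and \eqref{eq:Di} give $\norm{D_iC_j}\le\frac{25}2\cdot4^{j-i}$. Hence, for each $j$,
$$\sum_i2^{i-j}\norm{D_iC_j}\le4\sum_{i\le j}2^{i-j}+\tfrac{25}2\sum_{i>j}2^{j-i}\le21.$$
Thus $S(Y)\subset Z$ and $\norm{JS}\le21$. Further, for $h\in Z$,
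$$SJh=\sum_j(R_j^2-R_{j-1}^2)h=\lim_jR_j^2h=h.$$
It follows that $JS$ is a projection of $Y$ onto $X=J(Z)$.

If $Jh\in B_X$, then $\norm h\le1$. So the $i$-th coordinate of $Jh$ belongs to $2^iD_i(B_{L_1(\mu)})$, and this set is relatively compact in measure by Lemma~\ref{L:resolvent}. Hence $X$ is admissible.
\end{proof}

\section{Domination of Dunford--Pettis operators}\label{sec:DP}

We first prove an approximate version of the domination theorem. Let us explain the idea. A point of $\Delta$ is replaced by a random tree of points, and a function $f$ by a weighted average of its values over the branches. The nodes are resampled at rates tending to infinity, which yields a compact semigroup. The weights are chosen so that the average is nevertheless almost invariant. If the tree branches rarely enough, the average still controls $\ip\varphi f$ for all $\varphi$ from a given compact set.

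The weights form a multiplicative cascade in the sense of \cite{KP}. Spreading the mass of a weight over many scales is an idea behind the needle points of Roberts \cite{R} and the construction in \cite{BR}.

\begin{prop}\label{P:tree}
Let $\K\subset B_{L_\infty}$ be relatively compact in $L_1$ and let $\eta\in(0,1)$. Then there are an admissible space $X$ and an operator $U:L_1\to X$ such that $\norm U\le1+\eta$ and
$$\abs{\ip\varphi f}\le\norm{Uf}+\eta\norm f\quad\mbox{for }\varphi\in\K,\ f\in L_1.$$
\end{prop}

\begin{proof}
Set $\gamma=\eta/5$ and fix an integer $K\ge1/\gamma$.

\step1 The tree and the filtration.

\smallskip

Choose $q_i\in\en$ with $\sum_{i\ge1}2i/q_i\le\gamma$ and set $N_i=2^{q_i+1}$. Let
$$\T_0=\{\emptyset\},\qquad\T_d=\prod_{i=1}^d\{1,\dots,N_i\},\qquad\T=\bigcup_{d\ge0}\T_d.$$
We write $\abs u$ for the length of $u\in\T$, and $u\preceq v$ if $u$ is an initial segment of $v$.

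Since $\norm{\varphi-\E_k\varphi}\to0$ uniformly on $\K$, we can choose inductively integers $0=k_0<k_1<\cdots$ such that
$$\sup_{\varphi\in\K}\norm{\varphi-\E_{k_{n-1}}\varphi}\le\frac{\gamma^2}{4^n\,2^{k_{n-2}}\,\#\T_n}\quad\mbox{for }n\ge2.$$
Let $\F_n$ be the algebra generated by the first $k_n$ coordinates. For $\varphi\in\K$ put $\varphi_n=\E_{k_n}\varphi$ and
$$B_n(\varphi)=\{\abs{\varphi_n-\varphi_{n-1}}>\gamma2^{-n}\}\in\F_n,\qquad n\ge1.$$
As $\norm{\varphi_n-\varphi_{n-1}}\le\norm{\varphi-\varphi_{n-1}}$, Markov's inequality gives
\begin{equation}\label{eq:rare}
2^{k_{n-2}}\,\#\T_n\cdot m(B_n(\varphi))\le\gamma2^{-n}\quad\mbox{for }n\ge2.
\end{equation}

In Steps 2--5 we fix $r\in\{0,\dots,K-1\}$. We set $n_0=0$ and $n_i=r+iK$ for $i\ge1$. We write $\Delta=\prod_{i\ge0}\Omega_i$, where $\Omega_i$ is the finite product of the factors with indices in $(k_{n_i},k_{n_{i+1}}]$. Thus the atoms of $\F_{n_{d+1}}$ are identified with the points of $\Omega_0\times\dots\times\Omega_d$.

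\step2 The averaging operator $V$.

\smallskip

For $i\ge1$ define a probability $\rho_i$ and a function $W_i$ on $\{0,\dots,q_i\}$ by
$$\rho_i(c)=2^{-c-1},\quad W_i(c)=\frac{2^{c+1}}{q_i}\quad\mbox{for }c<q_i,\qquad
\rho_i(q_i)=2^{-q_i},\quad W_i(q_i)=0.$$
Then $\int W_i\,d\rho_i=1$ and $\int W_i^2\,d\rho_i\le2^{q_i}=N_i/2$.

Each node $u\in\T$ gets a random \emph{letter} $a_u$, uniformly distributed in $\Omega_{\abs u}$. Each $u\ne\emptyset$ also gets a random \emph{counter} $c_u$ with law $\rho_{\abs u}$. All these variables are independent. Their joint law $\mu$ is an atomless standard probability. For $v\in\T_d$ put
$$\omega_v=(a_u)_{u\preceq v}\in\Omega_0\times\dots\times\Omega_d,\qquad
\pi_v=\prod_{\emptyset\ne u\preceq v}\frac{W_{\abs u}(c_u)}{N_{\abs u}}.$$
Note that $\pi_v$ is independent of all the letters and its mean is $1/\#\T_d$. If $f$ is $\F_{n_{d+1}}$-measurable, we define
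$$V^df=\sum_{v\in\T_d}\pi_vf(\omega_v).$$
We have
\begin{equation}\label{eq:mass}
\norm{V^df}\le\sum_{v\in\T_d}\norm{\pi_vf(\omega_v)}=\norm f.
\end{equation}

Let $f$ depend on finitely many coordinates. Then $V^df$ is defined for large $d$, and it is a martingale with respect to the algebras generated by the variables at nodes of length at most $d$. By independence,
$$\norm{V^d1-V^{d-1}1}_2^2\le\prod_{i=1}^d\frac{\int W_i^2\,d\rho_i}{N_i}\le2^{-d}.$$
Since $\abs{V^df}\le\norm f_\infty V^d1$, the martingale $(V^df)$ is bounded in $L_2(\mu)$. Let $Vf$ be its limit. Then $\norm{V^df}\le\norm{Vf}\le\norm f$, and $V$ extends to a contraction from $L_1$ to $L_1(\mu)$.

\step3 A compact Markov semigroup on $L_1(\mu)$.

\smallskip

Let $\abs u=i\ge1$. For a function $F$ of the pair $(c_u,a_u)$ set
$$Q_uF(c,a)=\frac12F(c^+,a)+\frac1{2\,\#\Omega_i}\sum_{b\in\Omega_i}F(0,b),\quad\mbox{where }c^+=\min\{c+1,q_i\}.$$
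The image of $\rho_i$ under $c\mapsto c^+$ is the restriction of $2\rho_i$ to $\{1,\dots,q_i\}$, and $\rho_i(0)=\frac12$. So the positive operator $Q_u$ preserves the integral, as well as the constants. If $F$ has mean zero, then $Q_uF$ has mean zero and differs from $\frac12F(c^+,a)$ by a constant. Hence $\norm{Q_uF}_2^2\le\frac12\norm F_2^2$, and consequently
\begin{equation}\label{eq:gap}
\norm{e^{s(Q_u-I)}F}_2\le e^{-s(1-2^{-1/2})}\norm F_2\le e^{-s/4}\norm F_2\quad\mbox{for }s\ge0.
\end{equation}

We let $Q_u$ act on $L_1(\mu)$, keeping the remaining variables fixed. These operators commute. On functions depending only on the variables at nodes of length at most $d$ we put
$$P_t=e^{tG_d},\quad\mbox{where }G_d=\sum_{1\le\abs u\le d}\abs u(Q_u-I).$$
These definitions are consistent. By density we get a strongly continuous semigroup of positive contractions on $L_1(\mu)$ and on $L_2(\mu)$ which preserves the constants and the integral.

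For a finite set $A\subset\T\setminus\{\emptyset\}$ let $H_A$ be the span of the products $F_\emptyset(a_\emptyset)\prod_{u\in A}F_u(c_u,a_u)$, where $F_u$ has mean zero for each $u\in A$. The spaces $H_A$ are finite-dimensional and invariant, and they form an orthogonal decomposition of $L_2(\mu)$. By \eqref{eq:gap} the norm of $P_t$ on $H_A$ is at most $\exp(-\frac t4\sum_{u\in A}\abs u)$. Only finitely many sets $A$ have $\sum_{u\in A}\abs u$ below a given bound. So $P_t$ is compact on $L_2(\mu)$ for $t>0$.

\step4 We have $[Vf]\le\gamma\norm f$ for each $f\in L_1$.

\smallskip

Let $\abs u=i\ge1$ and $F(c,a)=W_i(c)g(a)$. Denote by $\bar g$ the mean of $g$. We have $\frac12W_i(c^+)=W_i(c)$ except for $c=q_i-1$, where the left-hand side vanishes. Thus
$$(Q_uF-F)(c,a)=\frac{\bar g}{q_i}-1_{\{c=q_i-1\}}\frac{2^{q_i}}{q_i}g(a).$$
It follows that $\norm{Q_uF-F}\le\frac2{q_i}\norm g=\frac2{q_i}\norm F$.

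If $\emptyset\ne u\preceq v$, then $\pi_vf(\omega_v)$ has this form once the variables at the other nodes are fixed. If $u\not\preceq v$, it is annihilated by $Q_u-I$. Hence, using \eqref{eq:mass},
$$\norm{G_dV^df}\le\sum_{v\in\T_d}\sum_{i=1}^d\frac{2i}{q_i}\norm{\pi_vf(\omega_v)}\le\gamma\norm f.$$
Therefore $\norm{P_tV^df-V^df}\le t\gamma\norm f$. We let $d\to\infty$ and then use the density of functions depending on finitely many coordinates.

\step5 A lower estimate of $\norm{Vf}$.

\smallskip

Fix $\varphi\in\K$, $d\in\en$ and an $\F_d$-measurable function $f$. Write $B_n=B_n(\varphi)$. With the convention $\max\emptyset=0$ we define, for $\omega\in\Delta$,
$$\tau_r(\omega)=\max\{n\in\{1,\dots,d\}\setsep\omega\in B_n\mbox{ and }n\ne n_i+1\mbox{ for all }i\ge1\}$$
and $g_r(\omega)=\varphi_{\tau_r(\omega)}(\omega)$. We claim that
\begin{equation}\label{eq:lower}
\norm{Vf}\ge\ip{g_r}f-2\gamma\norm f.
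\end{equation}

The functions $f$, $\tau_r$ and $g_r$ are $\F_d$-measurable and $d\le n_{d+1}$, so they may be evaluated at $\omega_v$ for $v\in\T_d$. Let $w$ be the lexicographically first element of $\T_d$ at which $v\mapsto\tau_r(\omega_v)$ attains its maximum. Put $\psi=g_r(\omega_w)$. Then $\psi$ depends only on the letters and $\abs\psi\le1$. Let us show that, for each $v\in\T_d$,
\begin{equation}\label{eq:decode}
\mu\bigl(\psi\ne g_r(\omega_v)\mid\omega_v\bigr)\le\gamma.
\end{equation}

Let $2\le n\le d$. Consider a node $u\in\T_n$, $u\not\preceq v$, such that the first position $i$ at which $u$ and $v$ differ satisfies $n_i\le n-2$. Given $\omega_v$, the atom $\omega_u$ is uniformly distributed within the atom of $\F_{n_i}$ containing $\omega_v$. So the conditional probability of $\omega_u\subset B_n$ is at most $2^{k_{n-2}}m(B_n)$. By \eqref{eq:rare}, the conditional probability that this happens for at least one such pair $(n,u)$ is at most $\gamma$.

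Suppose that it happens for none of them. We check that $\psi=g_r(\omega_v)$. This is clear if $w=v$. Otherwise let $i$ be the first position at which $w$ and $v$ differ and let $n=\tau_r(\omega_w)$. If $n\ge n_i+2$, then $n>i$, and the initial segment $u$ of $w$ of length $n$ is one of the nodes considered above and satisfies $\omega_u\subset B_n$. This has been excluded. The value $n=n_i+1$ is excluded by the definition of $\tau_r$. Thus $n\le n_i$, and so $\omega_v$ and $\omega_w$ lie in the same atom of $\F_n$. Hence $\tau_r(\omega_v)\ge n$, and equality holds by the choice of $w$. We get
$$\psi=\varphi_n(\omega_w)=\varphi_n(\omega_v)=g_r(\omega_v),$$
which proves \eqref{eq:decode}.

Since the weights are independent of the letters, \eqref{eq:decode} yields
$$\norm{Vf}\ge\norm{V^df}\ge\int\psi\,V^df\,d\mu
=\frac1{\#\T_d}\sum_{v\in\T_d}\int\psi f(\omega_v)\,d\mu\ge\ip{g_r}f-2\gamma\norm f.$$
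This is \eqref{eq:lower}.

\step6 Averaging over $r$.

\smallskip

Denote by $V_r$ the operator constructed for a given $r$. Let $X_r$ and $J_r$ be provided by Proposition~\ref{P:retract} for the corresponding semigroup. Set
$$X=\Bigl(\bigoplus_{r=0}^{K-1}X_r\Bigr)_{\ell_1},\qquad Uf=\frac1K(J_rV_rf)_{r=0}^{K-1}.$$
Then $X$ is admissible, and $\norm U\le1+5\gamma$ by Step 4.

Let $\varphi$, $d$ and $f$ be as in Step 5. Put $\tau(\omega)=\max\{n\le d\setsep\omega\in B_n\}$. By the definition of the sets $B_n$ we have $\abs{\varphi_{\tau(\omega)}(\omega)-\varphi_d(\omega)}\le\gamma$. The sets $\{r+iK+1\setsep i\ge1\}$, $0\le r<K$, are pairwise disjoint. So, for a given $\omega$, there is at most one $r$ with $\tau_r(\omega)\ne\tau(\omega)$. Thus
$$\Bigl\|\frac1K\sum_{r=0}^{K-1}g_r-\varphi_d\Bigr\|_\infty\le\gamma+\frac2K\le3\gamma.$$
As $\ip{\varphi_d}f=\ip\varphi f$, we deduce from \eqref{eq:lower} that
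$$\norm{Uf}\ge\frac1K\sum_{r=0}^{K-1}\norm{V_rf}\ge\ip\varphi f-5\gamma\norm f.$$
We apply this to $\pm f$ and conclude by density.
\end{proof}

The error term can be removed by iteration.

\begin{thm}\label{T:DP}
Let $Y$ be a Banach space, $T:L_1\to Y$ a Dunford--Pettis operator and $\ep>0$. Then there are an admissible space $X$ and an operator $U:L_1\to X$ such that
$$\norm{Tf}\le\norm{Uf}\le(1+\ep)\norm T\norm f\quad\mbox{for }f\in L_1.$$
Consequently, an operator defined on $L_1$ is Dunford--Pettis if and only if it factors through a subspace of $L_1$ whose unit ball is relatively compact in measure.
\end{thm}

\begin{proof}
We may assume that $\norm T=1$. Fix $\eta\in(0,1)$ with $\frac{1+\eta}{1-\eta}\le1+\ep$. We construct sets $\K_j\subset B_{L_\infty}$, relatively compact in $L_1$. By Lemma~\ref{L:DP}$(a)$ we may start with $\K_0=T^*(B_{Y^*})$.

Given $\K_j$, let $U_j:L_1\to X_j$ be provided by Proposition~\ref{P:tree}. By the Hahn--Banach theorem, a functional dominated by a sum of two seminorms is a sum of two functionals dominated by the respective seminorms. Hence
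$$\K_j\subset U_j^*(B_{X_j^*})+\eta B_{L_\infty}.$$
The space $X_j$ has the Schur property, so $U_j$ is Dunford--Pettis. By Lemma~\ref{L:DP}$(a)$ the set
$$\K_{j+1}=B_{L_\infty}\cap\tfrac1\eta\bigl(\K_j-U_j^*(B_{X_j^*})\bigr)$$
is relatively compact in $L_1$. Moreover, $\K_j\subset U_j^*(B_{X_j^*})+\eta\K_{j+1}$.

Iterating the last inclusion, we get
$$\norm{Tf}\le\sum_{j<n}\eta^j\norm{U_jf}+\eta^n\norm f\quad\mbox{for }n\in\en.$$
So it is enough to take $X=(\bigoplus_{j\ge0}X_j)_{\ell_1}$ and $Uf=(\eta^jU_jf)_{j\ge0}$.

The assignment $Uf\mapsto Tf$ extends to a contraction on the closure of $U(L_1)$, which gives the factorization. The converse follows from Lemma~\ref{L:measure}.
\end{proof}

\section{Subspaces of complemented Schur subspaces}\label{sec:main}

To apply Theorem~\ref{T:DP} we need to produce a Dunford--Pettis operator from a $1$-Schur norm. This norm need not be related to the lattice structure of $L_1$. The induction in the next proof is modelled on the usual proof of the Banach--Dieudonn\'e theorem.

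\begin{prop}\label{P:norming}
Let $E$ be a subspace of $L_1$ and let $p$ be a norm on $E$ such that $\norm\cdot\le p\le C\norm\cdot$ and $(E,p)$ has the $1$-Schur property. Let $0<\delta<1/C$. Then there is a Dunford--Pettis operator $T$ defined on $L_1$ such that $\norm T\le1$ and
$$\norm{Te}\ge\delta p(e)\quad\mbox{for }e\in E.$$
\end{prop}

\begin{proof}
Set
$$G=\{u\in L_1\setsep\forall\ep>0\ \exists e\in E\colon p(e)\ge1-\ep\mbox{ and }\norm{e-u}\le\delta+\ep\}.$$
As $C\delta<1$, we have $0\notin G$.

We claim that $G$ is weakly sequentially closed. Let $u_n\in G$ converge weakly to $u$ and let $\ep>0$. Choose $e_n\in E$ with $p(e_n)\ge1-\frac1n$ and $\norm{e_n-u_n}\le\delta+\frac1n$. The sequence $(e_n)$ is bounded. By \eqref{eq:schur} there are a functional $x^*$ on $E$, dominated by $p$, and an infinite set $I$ of integers larger than $2/\ep$ such that $x^*(e_n)>1-\ep$ for $n\in I$. By Mazur's theorem some finite convex combination $\sum_{n\in I}\alpha_nu_n$ lies within $\ep/2$ of $u$. Then $e=\sum_{n\in I}\alpha_ne_n$ satisfies $p(e)\ge x^*(e)>1-\ep$ and $\norm{e-u}\le\delta+\ep$. So $u\in G$.

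For $j,n\in\en$ consider the weakly compact absolutely convex set
$$H_{j,n}=\{h\in L_1\setsep\norm h_\infty\le j\mbox{ and }\E_nh=0\}.$$
We will find $n(1),n(2),\dots$ such that each of the weakly compact sets
$$M_j=H_{1,n(1)}+\dots+H_{j,n(j)}$$
is disjoint from $G$. We start with $M_0=\{0\}$. Assume that $M_{j-1}\cap G=\emptyset$ and that no choice of $n(j)$ works. Then for each $n$ there are $g_n\in M_{j-1}$ and $h_n\in H_{j,n}$ with $g_n+h_n\in G$. The sequence $(h_n)$ is weakly null, and a subsequence of $(g_n)$ converges weakly to some $g\in M_{j-1}$. By the claim $g\in G$, a contradiction.

The set $M=\bigcup_jM_j$ is absolutely convex and disjoint from $G$. Put
$$\K=\{\varphi\in B_{L_\infty}\setsep\ip\varphi h\le1\mbox{ for all }h\in M\}.$$
If $g\in B_{L_\infty}$, then $\frac j2(g-\E_{n(j)}g)\in M$. Hence $\norm{\varphi-\E_{n(j)}\varphi}\le2/j$ for $\varphi\in\K$ and $j\in\en$. Thus $\K$ is relatively compact in $L_1$. Let $T:L_1\to\ell_\infty(\K)$ be the operator from Lemma~\ref{L:DP}$(b)$.

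Finally, let $e\in E$ with $p(e)=1$. The ball with center $e$ and radius $\delta$ is contained in $G$, so it misses $M$. The separation theorem gives $\varphi\in L_\infty$ of norm one with
$$0\le\sup_{h\in M}\ip\varphi h\le\ip\varphi e-\delta\le1.$$
Then $\varphi\in\K$ and $\norm{Te}\ge\ip\varphi e\ge\delta$.
\end{proof}

We can now prove the main result.

\begin{thm}\label{T:main}
For a subspace $E$ of $L_1$ the following assertions are equivalent.
\begin{enumerate}[$(i)$]
\item $E$ embeds isomorphically into a complemented subspace of $L_1$ with the Schur property.
\item $E$ has an equivalent norm with the $1$-Schur property.
\item Some Dunford--Pettis operator defined on $L_1$ is bounded below on $E$.
\item $E$ is isomorphic to a subspace of $L_1$ whose unit ball is relatively compact in measure.
\item $E$ embeds isomorphically into a $21$-complemented subspace of $L_1$ whose unit ball is relatively compact in measure.
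\end{enumerate}
Moreover, if the norm in $(ii)$ is $C$-equivalent to the original one, then the distortion of the embedding in $(v)$ can be made smaller than any given number greater than $C$.
\end{thm}

\begin{proof}
$(ii)\implies(iii)$: This is Proposition~\ref{P:norming}.

$(iii)\implies(v)$: If $T$ is bounded below on $E$, then so is the operator $U$ from Theorem~\ref{T:DP}. For the operator $T$ from Proposition~\ref{P:norming} we get
$$\delta\norm e\le\norm{Ue}\le(1+\ep)\norm e\quad\mbox{for }e\in E,$$
which proves the `moreover' part as well.

$(v)\implies(iv)$ is trivial. Implications $(iv)\implies(ii)$ and $(v)\implies(i)$ follow from Lemma~\ref{L:measure}. In particular, $(ii)$--$(v)$ are equivalent for every subspace of $L_1$.

$(i)\implies(ii)$: Let $E$ embed into the range $X$ of a projection $P$ on $L_1$, where $X$ has the Schur property. Then $P$ is Dunford--Pettis and it is the identity on $X$. So $X$ satisfies $(iii)$ and hence $(ii)$. Therefore $E$ satisfies $(ii)$.
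\end{proof}

We point out two special cases.

\begin{cor}\label{C:renorm}
Let $P$ be a projection on $L_1$ whose range $X$ has the Schur property and let $\ep>0$. Then $X$ is $(1+\ep)\norm P$-isomorphic to a subspace of $L_1$ whose unit ball is relatively compact in measure. In particular, $X$ has an equivalent $1$-Schur norm.
\end{cor}

\begin{proof}
Apply Theorem~\ref{T:DP} to $P$ and restrict $U$ to $X$.
\end{proof}

\begin{cor}\label{C:BR}
Let $E$ be a subspace of $L_1$ with the $1$-Schur property and let $\ep>0$. Then $E$ embeds with distortion at most $1+\ep$ into a $21$-complemented subspace of $L_1$ whose unit ball is relatively compact in measure.

In particular, there is a complemented subspace of $L_1$ which fails the Radon--Nikod\'ym property and whose unit ball is relatively compact in measure.
\end{cor}

\begin{proof}
The first statement is the case $C=1$ of Theorem~\ref{T:main}. By Lemma~\ref{L:measure} it applies to the space from \cite{BR} (see also \cite[Section 2]{KW}), which fails the Radon--Nikod\'ym property and has unit ball relatively compact in measure.
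\end{proof}

\section{Optimality of the constant one}\label{sec:example}

The next example shows that condition $(ii)$ of Theorem~\ref{T:main} cannot be weakened to the $c$-Schur property for any $c>1$.

\begin{example}\label{ex:tree}
For each $\theta>0$ there is a subspace $E$ of $L_1$ with the following properties.
\begin{enumerate}[$(a)$]
\item $E$ has the $(1+\theta)$-Schur property, and hence the strong Schur property.
\item No equivalent norm on $E$ has the $1$-Schur property. Thus $E$ does not embed into any complemented subspace of $L_1$ with the Schur property.
\end{enumerate}
\end{example}

\begin{proof}
The space will be an $\ell_1$-sum of spaces built on trees of finite height.

\step1 The spaces $E_K$.

\smallskip

Fix $K\in\en$ and let $\Sigma=\bigcup_{k=0}^K\en^k$. For $s\ne\emptyset$ denote by $s^-$ its predecessor. Let
$$Y=\ell_1(\en^K)\oplus_1\Bigl(\bigoplus_{s\in\Sigma,\ \abs s<K}\ell_2\Bigr)_{\ell_1}.$$
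As $\ell_2$ embeds isometrically into $L_1$, so does $Y$. We call the coordinates of $\ell_1(\en^K)$ \emph{leaf coordinates}. The coordinates of the $s$-th copy of $\ell_2$ are indexed by the successors of $s$ and called \emph{node coordinates}.

For $t\in\en^K$ let $e_t\in Y$ have the leaf coordinate $t$ equal to $1$, the node coordinates $s$ with $\emptyset\ne s\preceq t$ equal to $\theta$, and all the other coordinates zero. Let $E_K$ be the closed span of these vectors.

\step2 $E_K$ has the $(1+\theta)$-Schur property.

\smallskip

Let $F\subset\Sigma$ be a finite tree, that is, a nonempty finite set closed under taking initial segments. We decompose the identity of $Y$ into three coordinate projections.
\begin{itemize}
\item $A_F$ keeps the leaf and node coordinates with index in $F$.
\item $W_F$ keeps the node coordinates $s\notin F$ with $s^-\in F$.
\item $D_F$ keeps the leaf coordinates outside $F$ and the entire copies of $\ell_2$ indexed by nodes outside $F$.
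\end{itemize}
The nodes used by $W_F$ are pairwise incomparable, and none of their extensions belongs to $F$. Hence, for a finite sum $x=\sum_t\alpha_te_t$,
$$\norm{W_Fx}\le\theta\sum_{t\notin F}\abs{\alpha_t}\le\theta\norm{D_Fx}.$$
It follows that
\begin{equation}\label{eq:split}
\norm x\le(1+\theta)(\norm{A_Fx}+\norm{D_Fx}).
\end{equation}

Let us verify \eqref{eq:schur} for a bounded sequence $(x_j)$ in $E_K$. We may assume that each $x_j$ is a finite sum as above, that the norms converge, and that $(x_j)$ converges coordinatewise to some $z\in Y$. Let $\ep>0$. After passing to a subsequence, we find finite trees $F_1\subset F_2\subset\cdots$ such that
$$\norm{z-A_{F_1}z}<\ep,\qquad\norm{A_{F_j}(x_j-z)}<\ep,\qquad A_{F_{j+1}}x_j=x_j.$$
The vectors $y_0=A_{F_1}z$ and $y_j=D_{F_j}x_j$, $j\ge1$, use pairwise disjoint sets of leaf coordinates and of copies of $\ell_2$. So there is $y^*\in B_{Y^*}$ with $y^*(y_j)=\norm{y_j}$ for all $j\ge0$ which vanishes at each coordinate outside the supports of these vectors.

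The support of $W_{F_j}x_j$ meets none of these supports, so $y^*(W_{F_j}x_j)=0$. Further, $\norm{A_{F_j}x_j-y_0}<2\ep$. Therefore, by \eqref{eq:split},
$$y^*(x_j)\ge\norm{A_{F_j}x_j}+\norm{D_{F_j}x_j}-4\ep\ge\frac{\norm{x_j}}{1+\theta}-4\ep.$$
This proves \eqref{eq:schur} with $c=1+\theta$.

\step3 If $p$ is a $1$-Schur norm on $E_K$ with $\norm\cdot\le p\le C\norm\cdot$, then $C\ge1+\theta K$.

\smallskip

Fix $N\in\en$. We define sets $\mathcal A_s\subset E_K$ by backward induction. For $t\in\en^K$ let $\mathcal A_t=\{e_t\}$. For $\abs s<K$ let $\mathcal A_s$ consist of all means $\frac1N\sum_{i=1}^Ny_i$, where $y_i\in\mathcal A_{s_i}$ and $s_1,\dots,s_N$ are distinct successors of $s$. We claim that
$$\sup\{p(y)\setsep y\in\mathcal A_s\}\ge1+\theta K\quad\mbox{for }s\in\Sigma.$$
For $t\in\en^K$ this holds because $\norm{e_t}=1+\theta K$. Suppose it holds for all successors $s_1,s_2,\dots$ of $s$. Choose $y_n\in\mathcal A_{s_n}$ with $\liminf p(y_n)\ge1+\theta K$. This sequence is bounded. Given $\ep>0$, \eqref{eq:schur} provides a functional dominated by $p$ which exceeds $1+\theta K-\ep$ at infinitely many $y_n$. The mean of $N$ such vectors belongs to $\mathcal A_s$, and the claim follows.

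On the other hand, let $y\in\mathcal A_\emptyset$. Its leaf coordinates are nonnegative and their sum is $1$. For each $k<K$ it is nonzero in exactly $N^k$ copies of $\ell_2$ indexed by nodes of length $k$. In each of them it has $N$ nonzero coordinates, all equal to $\theta N^{-k-1}$. So $\norm y=1+\theta K/\sqrt N$. We obtain
$$1+\theta K\le C\Bigl(1+\frac{\theta K}{\sqrt N}\Bigr),$$
and we let $N\to\infty$.

\step4 Conclusion.

\smallskip

The space $E=(\bigoplus_KE_K)_{\ell_1}$ is isometric to a subspace of $L_1$. It satisfies $(a)$ by Step 2 and \cite[Theorem 7.4]{K}. It satisfies $(b)$ by Step 3 and Theorem~\ref{T:main}.
\end{proof}

\section{Final remarks and open problems}

We first make the relation to two earlier results precise. The existence of complemented Schur subspaces of $L_1$ without the Radon--Nikod\'ym property is due to \cite{A}. We use nothing from that paper, and we have not compared its projection with the one in Proposition~\ref{P:retract}. Further, the factorization of Dunford--Pettis operators on $L_1$ through \emph{some} Schur space is not claimed as new; we believe that it goes back to Talagrand \cite{T}. What Theorem~\ref{T:DP} adds is that the space can be found inside a complemented subspace of $L_1$ with unit ball relatively compact in measure.

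Corollary~\ref{C:renorm} does not say that the new copy of $X$ is complemented. This leads to the following question.

\begin{ques}
Is every complemented subspace of $L_1$ with the Schur property isomorphic to a complemented subspace of $L_1$ whose unit ball is relatively compact in measure?
\end{ques}

No effort was made to optimize the norm of the projection in Proposition~\ref{P:retract}.

\begin{ques}
What is the infimum of the constants which may replace $21$ in Corollary~\ref{C:BR}?
\end{ques}

\end{document}
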